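\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Mb}{\overline{M}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}.}

\begin{document}

\title[Retracts, Lefschetz numbers and the top cell]{Retracts, Lefschetz numbers and the top cell of a Poincar\'{e} Duality complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P35, 57P10; Secondary 55M20}
\keywords{Poincar\'{e} Duality complex, inert map, Lefschetz number, localization}

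\begin{abstract}
The top cell of a simply-connected Poincar\'{e} Duality complex $M$ is called inert if the inclusion of the lower skeleton has a right homotopy inverse after looping. We show that this holds integrally whenever $M$ retracts onto a Poincar\'{e} Duality complex of smaller positive dimension. It also holds if $M$ has a self-map whose degree and Lefschetz number vanish, or if a map into $M$ from a sphere of at most half the dimension has a left homotopy inverse after looping. Each statement extends a theorem of Theriault, in which $M$ retracts onto a bottom cell. We then prove that the top cell is inert away from an explicit finite set of primes whenever the rational cohomology of $M$ needs more than one generator, and determine the optimal bound on the primes in Theriault's local theorem for an odd dimensional bottom cell.
\end{abstract}

\maketitle

\section{Introduction}

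Attaching a cell to a space usually creates homotopy classes as well as destroying them, and one would like to recognize the attachments that create none. Given a homotopy cofibration $S^{n-1}\xrightarrow{f}X\xrightarrow{i}Y$, the map $f$ is \emph{inert} if $\Omega i$ has a right homotopy inverse. The notion comes from rational homotopy theory, and its integral form was introduced in~\cite{T1}.

The case of interest here is the homotopy cofibration
\[S^{n-1}\xrightarrow{\ f\ }\Mb\xrightarrow{\ i\ }M\]
that attaches the top cell of a simply-connected $n$-dimensional Poincar\'{e} Duality complex. Halperin and Lemaire~\cite{HL} showed that $f$ is rationally inert unless the algebra $H^{*}(M;\Q)$ has a single generator. Theriault~\cite[Theorem 1.1]{T2} gave an integral counterpart: $f$ is inert if $M$ is $(m-1)$-connected, $2\leq m<n$, and $S^{m}$ is a homotopy retract of $M$. Huang~\cite{H} found further criteria. One applies to total spaces of fibrations of Poincar\'{e} Duality complexes that have a section. Another drops the connectivity assumption but needs the dual sphere $S^{n-m}$ to be a wedge summand of $\Mb$. Some hypothesis beyond the cohomology ring is necessary, since Basu, Chenery, Huang, Stanton and Theriault~\cite{BCHST} observed that the top cell of $SU(3)$ is not inert.

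Our first result removes the connectivity assumption from Theriault's theorem, and also the assumption that the retract is a sphere.

\begin{theorem}\label{introretract}
Suppose that a simply-connected $n$-dimensional Poincar\'{e} Duality complex $M$ has a homotopy retract $A$ that is a Poincar\'{e} Duality complex with $0<\dim A<n$. Then $f$ is inert.
\end{theorem}

In particular, any sphere $S^{m}$ with $0<m<n$ may serve as $A$. No finiteness is asked of the homotopy fibre of $M\to A$, so for simply-connected complexes this also extends Huang's theorem on fibrations with a section. The next result needs no retract.

\begin{theorem}\label{introlef}
Let $\phi$ be a self-map of a simply-connected Poincar\'{e} Duality complex $M$ of dimension $n\geq 2$, with Lefschetz number $L(\phi)$.
\begin{enumerate}
\item[(a)] If $\deg\phi=L(\phi)=0$ then $f$ is inert.
\item[(b)] If a prime $p$ divides both $\deg\phi$ and $L(\phi)$ then $f$ is inert after localization at $p$.
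\end{enumerate}
\end{theorem}

Up to the middle dimension, it is enough that a sphere retracts after looping.

\begin{theorem}\label{introloop}
Let $M$ be a simply-connected $n$-dimensional Poincar\'{e} Duality complex and let $\alpha\colon S^{m}\to M$ be a map with $2\leq m\leq\frac{n+1}{2}$. If $\Omega\alpha$ has a left homotopy inverse then $f$ is inert.
\end{theorem}

Each of these three theorems contains~\cite[Theorem 1.1]{T2}, and each holds equally well for complexes localized at a set of primes.

We turn to local results. F\'{e}lix and Tanr\'{e}~\cite{FT} proved an analogue of the Halperin--Lemaire theorem for the loop space homology of manifolds in large characteristic. Surjectivity in homology is weaker than inertness, as $SU(3)$ shows. Inertness away from finitely many primes was proved under homological conditions in~\cite[Theorems 6.3 and 7.5]{T2} and~\cite[Theorem 1.1]{BCHST}. If the bottom cell has dimension $m$, those conditions force an infinite homotopy group in an odd degree at most $2m-1$. The bound on the primes in~\cite{BCHST} also grows with the Betti numbers when $m$ is even. We show that no such conditions are needed.

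\begin{theorem}\label{introlocal}
Let $M$ be an $n$-dimensional Poincar\'{e} Duality complex that is $(m-1)$-connected for some $m\geq 2$, and suppose that the algebra $H^{*}(M;\Q)$ needs at least two generators. Let $d$ be the least odd integer for which $\pi_{d}(M)$ is infinite. Then $d\leq n$, and $f$ is inert after inverting
\begin{enumerate}
\item[(a)] the primes $p\leq\frac{n-m+2}{2}$, and
\item[(b)] the primes $p$ such that $\pi_{j}(M)$ has $p$-torsion for some $j<d$.
\end{enumerate}
\end{theorem}

If $H^{*}(M;\Q)$ has one generator then $f$ is not even rationally inert. Thus the Halperin--Lemaire condition is \emph{equivalent} to inertness away from finitely many primes. We do not know whether the primes in (b) have to be inverted. Under the hypotheses of the local theorems in~\cite{T2} there is a better bound.

\begin{theorem}\label{introsharp}
Let $M$ be an $n$-dimensional Poincar\'{e} Duality complex that is $(m-1)$-connected, with $2\leq m<n$. Let $x$ generate a $\Z$-summand of $H^{m}(M)$, and if $m$ is even assume that $x^{2}=0$. Then $f$ is inert after inverting the primes $p\leq\frac{n-2m+2}{2}$.

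For each odd $m\geq 3$ and each odd prime $p$ there is a manifold satisfying these hypotheses, with $p=\frac{n-2m+2}{2}$, for which $f$ is not inert at $p$.
\end{theorem}

The bounds in~\cite{T2} are $\frac{n-m+3}{2}$ for $m$ odd and $\frac{n-m+4}{2}$ for $m$ even, except that for $m=2$ our bound is already in~\cite[Remark 7.6]{T2}.

The idea behind Theorems~\ref{introretract} and~\ref{introlef} is to let the puncture move. If $M$ is a manifold then $i$ is the restriction to $M\times\{*\}$ of the inclusion of the two-point configuration space into $M\times M$. The graph of a fixed point free map lies in that configuration space, and after looping the graph can be compared with $M\times\{*\}$. For Poincar\'{e} Duality complexes we carry this out with the fibrewise stable methods of Klein~\cite{K1,K2} and Klein--Williams~\cite{KW}.

Section~\ref{sec:lift} recalls a lifting theorem and Section~\ref{sec:family} uses it to build a substitute for the configuration space. Theorems~\ref{introlef}, \ref{introretract} and~\ref{introloop} are proved in Sections~\ref{sec:lef}, \ref{sec:retract} and~\ref{sec:loop} respectively. Section~\ref{sec:sharp} deals with Theorem~\ref{introsharp} and Section~\ref{sec:local} with Theorem~\ref{introlocal}. Section~\ref{sec:app} draws a consequence for the homotopy groups of $\Mb$.

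\section{A lifting theorem}\label{sec:lift}

Fix a subring $\Lambda\subseteq\Q$. Spaces and spectra, including spheres, are localized with respect to $\Lambda$, and coefficients are in $\Lambda$ unless specified. The integral case is $\Lambda=\Z$. A \emph{Poincar\'{e} Duality complex} of dimension $n$ will mean the localization $M$ of a simply-connected finite complex, with a class $[M]\in H_{n}(M)$ whose cap product is an isomorphism $H^{*}(M)\to H_{n-*}(M)$. A space has \emph{dimension at most $w$} if its cohomology with coefficients in any $\Lambda$-module vanishes above degree $w$.

Complexes of dimension $2$ or $3$ are spheres, which satisfy none of the hypotheses in the Introduction, so assume that $n\geq 4$. Write $M=\Mb\cup_{f}e^{n}$, where the cell carries $[M]$. If $M$ is $(m-1)$-connected then, by duality, $\Mb$ has dimension at most $n-m$. In particular it always has dimension at most $n-2$. Write $o$ for basepoints and constant maps, let $G=\Omega M$, and consider the homotopy fibration sequence
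\[G\xrightarrow{\ \partial\ }F\longrightarrow\Mb\xrightarrow{\ i\ }M.\]
The space $F$ is $(n-2)$-connected and $\pi_{n-1}(F)\cong H_{n-1}(F)\cong\Lambda$ is generated by the lift $\iota$ of $f$ that the top cell determines.

\begin{lemma}\label{criteria}
Each of the following implies that $f$ is inert:
\begin{enumerate}
\item[(a)] $\partial$ is null homotopic;
\item[(b)] $\Omega F\to\Omega\Mb$ has a left homotopy inverse;
\item[(c)] there are maps $X\to G$ and $Y\to G$ that lift through $\Omega i$ and whose product $X\times Y\to G$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), $\Omega\Mb$ is the homotopy fibre of $\partial$. For (b), the left inverse and $\Omega i$ give a map $\Omega\Mb\to\Omega F\times G$ that is an isomorphism on homotopy groups. For (c), multiply the two lifts in $\Omega\Mb$.
\end{proof}

A \emph{spectrum over} a space $B$ is a functor from $B$, regarded as an $\infty$-groupoid, to spectra; see~\cite{ABG}. Likewise, a space over $B$ is identified with the functor given by its homotopy fibres. Write $\Sph$ for the constant sphere spectrum and $\Gamma(B;\mathcal{N})$ for the spectrum of sections of $\mathcal{N}$, that is, of maps $\Sph\to\mathcal{N}$. Pullback $g^{*}$ along a map $g$ has a left adjoint $g_{!}$, which satisfies base change for homotopy pullbacks. For a point $z\in B$ and a spectrum $X$, the fibre of $z_{!}X$ at $y$ is $P(z,y)_{+}\wedge X$, where $P(z,y)$ is the space of paths from $z$ to $y$.

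For a map $E\to B$ with homotopy fibres $E_{b}$, define the spectrum $T(E)$ over $B$ and the \emph{stable Euler class} $e(E)$ by the cofibrations
\[\Sigma^{\infty}_{+}E_{b}\longrightarrow\Sph\xrightarrow{\ e(E)\ }T(E)_{b}.\]
A lift to $E$ of a map $W\to B$ gives a null homotopy of the pullback of $e(E)$ to $W$. The converse holds in a range, as in~\cite{KW}.

\begin{theorem}\label{lifting}
Let $E\to B$ have $(n-2)$-connected homotopy fibres, and let $W\to B$ be a map with $W$ simply-connected of dimension at most $w$. Then the map from the space of lifts $W\to E$ to the space of null homotopies of $e(E)$ over $W$ is $(2n-3-w)$-connected. In particular, if $w\leq 2n-3$ and $e(E)$ is null homotopic over $W$, then a lift exists.
\end{theorem}

\begin{proof}
Null homotopies are sections over $W$ of the fibration whose fibre at $b$ is the homotopy fibre of $\Omega^{\infty}\Sigma^{\infty}_{+}E_{b}\to\Omega^{\infty}\Sph$ over $1$. The map from $E_{b}$ to that fibre is equivalent to $E_{b}\to\Omega^{\infty}\Sigma^{\infty}E_{b}$, which is $(2n-3)$-connected by the Freudenthal theorem. Passing to sections over $W$ lowers connectivity by at most $w$.
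\end{proof}

\section{Duality and a family of punctures}\label{sec:family}

The aim here is Proposition~\ref{family}, which places $i$ in a family of maps indexed by the points of $M$. Regard $\Mb$ as a space over $M$ and write $e=e(\Mb)$. Conventions are chosen so that monodromy is a left action of $G$.

\begin{lemma}\label{free}
There is an equivalence $T(\Mb)\simeq o_{!}S^{n}$. Hence, with coefficients in $\Lambda$ or a quotient of $\Lambda$, $\widetilde{H}_{*}(F)$ is the free left $H_{*}(G)$-module on $\iota$.
\end{lemma}

\begin{proof}
Taking homotopy fibres over $M$ preserves homotopy pushouts. Applied to $M=\Mb\cup_{S^{n-1}}D^{n}$, this identifies $T(\Mb)_{y}$, naturally in $y$, with the suspension spectrum of the cofibre of $P(o,y)\times S^{n-1}\to P(o,y)\times D^{n}$. The second assertion follows by taking homology at $y=o$.
\end{proof}

The next lemma is a form of the theorem that the dualizing spectrum of a Poincar\'{e} Duality complex is a sphere~\cite{Sp,K1}.

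\begin{lemma}\label{duality}
For every spectrum $X$, the map $\Sigma^{-n}X\to\Gamma(M;o_{!}X)$ that sends $\lambda\colon S^{n}\to X$ to $o_{!}\lambda\circ e$ is an equivalence.
\end{lemma}

\begin{proof}
Sections can be computed over a finite complex that localizes to $M$, so $\Gamma(M;-)$ commutes with homotopy colimits and with smashing by a fixed spectrum. It therefore suffices to treat the map $\Sph\to D=\Gamma(M;o_{!}S^{n})$ given by $e$.

Let $\mathcal{N}$ be a bounded below system of $H\Lambda$-modules over $M$. Cap product with $[M]$ gives a map $\Gamma(M;\Sigma^{n}\mathcal{N})\to\hocolim_{M}\mathcal{N}$. The Postnikov layers of $\mathcal{N}$ are constant since $M$ is simply-connected, so this map is an equivalence for each layer. Both sides are highly connected when $\mathcal{N}$ is, so it is an equivalence for $\mathcal{N}$. Taking $\mathcal{N}=o_{!}H\Lambda$ gives $D\wedge H\Lambda\simeq H\Lambda$. As $M$ has dimension $n$, the spectrum $D$ is connective with $\pi_{0}(D)=H^{n}(M)$. In that group $e$ is the image of a generator of $H^{n}(M,\Mb)$, and so is a generator. Thus $\Sph\to D$ is a homology equivalence of connective spectra.
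\end{proof}

\begin{proposition}\label{family}
There is a map $C\to M\times M$ and a spectrum $\tau$ over $M$ with the following properties, where $C_{z}\to M$ is the homotopy pullback of $C$ to $M\times\{z\}$.
\begin{enumerate}
\item[(a)] The map $C_{o}\to M$ is equivalent to $i$.
\item[(b)] There are equivalences $T(C_{z})\simeq z_{!}\tau_{z}$, natural in $z$. That is, $T(C)\simeq\Delta_{!}\tau$, where $\Delta$ is the diagonal.
\item[(c)] For every $z$ and every spectrum $X$, the map $\Map(\tau_{z},X)\to\Map(\Sph,z_{!}X)$ sending $\lambda$ to $z_{!}\lambda\circ e(C_{z})$ is an equivalence.
\end{enumerate}
\end{proposition}

For a smooth manifold one can take $C$ to be the complement of the diagonal. Klein has shown that the diagonal of a simply-connected Poincar\'{e} Duality complex admits a Poincar\'{e} embedding; see~\cite{K2}. We need less than this, but need it locally as well, so we give a direct construction.

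\begin{proof}
By Lemma~\ref{duality} and the connectedness of $M$, each spectrum $D_{z}=\Gamma(M;z_{!}\Sph)$ is equivalent to $S^{-n}$. Let $\tau_{z}$ be its dual. The equivalence $\Sph\simeq D_{z}\wedge\tau_{z}\simeq\Gamma(M;z_{!}\tau_{z})$ defines a map $e_{z}\colon\Sph\to z_{!}\tau_{z}$ over $M$, functorially in $z$. By Lemma~\ref{duality}, $e_{o}$ is equivalent to $e$ and each $e_{z}$ has the property in (c). So $z\mapsto e_{z}$ is classified by a pointed map $M\to B\Aut(e)$, where automorphisms are taken among spectra over $M$ equipped with a map from $\Sph$.

The functor $E\mapsto e(E)$ induces a map
\begin{equation}\label{baut}
B\Aut_{M}(\Mb)\longrightarrow B\Aut(e).
\end{equation}
An endomorphism of $\Mb$ over $M$ is a lift of $i$ through $i$. An endomorphism of $e$ is the same as an endomorphism over $\Sph$ of the fibre $i_{!}\Sph$ of $e$, and by adjunction this is a null homotopy of $i^{*}e$. The map between these endomorphism spaces is the one in Theorem~\ref{lifting} with $W=\Mb$ and $w=n-2$, so it is $(n-1)$-connected. It is in particular bijective on components, so it remains $(n-1)$-connected on the invertible components. Hence~(\ref{baut}) is $n$-connected.

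As $M$ has dimension $n$, the map $M\to B\Aut(e)$ has a pointed lift through~(\ref{baut}). The lift classifies a family $C_{z}\to M$ with $C_{o}=\Mb$ and $e(C_{z})\simeq e_{z}$ naturally in $z$. Let $C$ be its total space.
\end{proof}

The homotopy fibre of $C\to M\times M$ is $F$. Let $U\in H^{n}(M\times M)$ be the primary obstruction to a section.

\begin{lemma}\label{lefclass}
For a self-map $\phi$ of $M$ we have
\[\langle(1,\phi)^{*}U,[M]\rangle=\pm L(\phi)\qquad\text{and}\qquad\langle(o,\phi)^{*}U,[M]\rangle=\pm\deg\phi.\]
\end{lemma}

\begin{proof}
The class $U$ comes from $H^{n}(M\times M,C)$. By Proposition~\ref{family}~(b), the cohomology of this pair is the cohomology of $\Delta_{!}\tau$, on which $H^{*}(M\times M)$ acts through $\Delta^{*}$. Hence $(a\times 1)\cup U=(1\times a)\cup U$ for all $a\in H^{*}(M)$. By part~(a), $U$ takes the value $\pm 1$ on $M\times\{o\}$. As in~\cite[Theorem 11.11]{MS}, these two properties imply that rationally
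\[U=\pm\sum_{j}(-1)^{|b_{j}|}\,b_{j}\times b_{j}^{\#},\]
where $\{b_{j}\}$ and $\{b_{j}^{\#}\}$ are bases of $H^{*}(M;\Q)$ dual under the cup product pairing. Both formulas follow by evaluation.
\end{proof}

\section{Inert attaching maps I: self-maps}\label{sec:lef}

The proof of part (a) below begins with the obstruction theoretic converse to the Lefschetz fixed point theorem, as in~\cite{Fa}.

\begin{theorem}[Theorem~\ref{introlef} in the Introduction]\label{lef}
Let $\phi$ be a self-map of $M$. Then $f$ is inert if either
\begin{enumerate}
\item[(a)] $\deg\phi=L(\phi)=0$, or
\item[(b)] $\Lambda=\Z_{(p)}$ and $p$ divides both $\deg\phi$ and $L(\phi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\phi$ is pointed. Define maps $M\to M\times M$ by
\[\phi_{0}=(1,o),\qquad\phi_{1}=(1,\phi),\qquad\phi_{2}=(o,\phi).\]
Using the loop multiplication, there is a pointed homotopy
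\begin{equation}\label{relation}
\Omega\phi_{1}\simeq\Omega\phi_{0}\cdot\Omega\phi_{2}.
\end{equation}

Since $M$ has dimension $n$, the only obstruction to lifting $\phi_{j}$ to $C$ is $\phi_{j}^{*}U$. In case (a), Lemma~\ref{lefclass} shows that $\phi_{1}$ and $\phi_{2}$ lift. By~(\ref{relation}), $\Omega\phi_{0}$ then lifts to $\Omega C$. The homotopy pullback of $C$ along $\phi_{0}$ is $\Mb$, so this lift is a right homotopy inverse for $\Omega i$. Case (b) takes three steps.

\step{Step 1: Self-maps of $F$}
As $\Mb$ has dimension at most $n-2$, each $\phi_{j}\circ i$ has a pointed lift $\sigma_{j}\colon\Mb\to C$. Let $\epsilon_{j}\colon F\to F$ be the map of homotopy fibres induced by $\sigma_{j}$ and $\phi_{j}$. Take $\sigma_{0}$ to be the inclusion of $C_{o}$, so that $\epsilon_{0}$ is the identity. The class $(\epsilon_{j})_{*}\iota$ is the obstruction to extending $\sigma_{j}$ to a lift of $\phi_{j}$, so by Lemma~\ref{lefclass} it is divisible by $p$ for $j=1,2$. Also, $\epsilon_{j}$ is $G$-equivariant when $G$ acts on the target through $\Omega\phi_{j}$. Lemma~\ref{free} therefore shows that $\epsilon_{1}$ and $\epsilon_{2}$ induce zero on $\widetilde{H}_{*}(F;\Fp)$.

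\step{Step 2: Nilpotence}
Fix $q$ and consider the finite group $V=\pi_{q}(F)\otimes\Fp$. For any infinite sequence of the maps $\epsilon_{1},\epsilon_{2}$, the mapping telescope is simply-connected, $p$-local and mod-$p$ acyclic. Its homotopy groups are therefore rational, so some finite initial composite of the sequence is zero on $V$. By K\"{o}nig's lemma, there is an $N$ such that every composite of length $N$ is zero on $V$. Thus $(\epsilon_{2})_{*}-(\epsilon_{1})_{*}$ is nilpotent on $V$. By Nakayama's lemma, $1+(\epsilon_{2})_{*}-(\epsilon_{1})_{*}$ is a surjective endomorphism of the finitely generated $\Z_{(p)}$-module $\pi_{q}(F)$, and hence is an automorphism.

\step{Step 3: A left homotopy inverse}
The map $\Omega\sigma_{0}\cdot\Omega\sigma_{2}\cdot(\Omega\sigma_{1})^{-1}\colon\Omega\Mb\to\Omega C$ covers a map $\Omega M\to\Omega(M\times M)$ that has a pointed null homotopy by~(\ref{relation}). Lifting that homotopy gives a map $\kappa\colon\Omega\Mb\to\Omega F$ whose restriction to $\Omega F$ is homotopic to $\Omega\epsilon_{0}\cdot\Omega\epsilon_{2}\cdot(\Omega\epsilon_{1})^{-1}$. By Step 2 this restriction is a homotopy equivalence. Now apply Lemma~\ref{criteria}~(b).
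\end{proof}

\begin{example}\textit{Doubles}.
Let $V$ be a compact simply-connected manifold with nonempty connected boundary, and let $M=V\cup_{\partial V}V$. Folding $M$ onto one copy of $V$ is a self-map of degree zero with Lefschetz number $\chi(V)$. So the top cell of $M$ is inert at every prime dividing $\chi(V)$, and is integrally inert if $\chi(V)=0$.
\end{example}

\section{Inert attaching maps II: retracts}\label{sec:retract}

We now compare the family of punctures of $M$ with that of a retract.

\begin{theorem}[Theorem~\ref{introretract} in the Introduction]\label{retract}
Let $A$ be a Poincar\'{e} Duality complex of dimension $m$, where $0<m<n$. If there are maps $s\colon A\to M$ and $r\colon M\to A$ with $r\circ s\simeq 1$, then $f$ is inert.
\end{theorem}

\begin{proof}
If $A=S^{m}$, let $a$ be a self-map of $S^{m}$ of degree $(-1)^{m+1}$. Then $s\circ a\circ r$ has degree and Lefschetz number zero, and Theorem~\ref{lef} applies. So assume that $m\geq 4$, and take $r$ and $s$ to be pointed. Let $(C,\tau)$ and $(C^{A},\tau^{A})$ be given by Proposition~\ref{family} for $M$ and $A$. Let $g=(1,r)\colon M\to M\times A$ be the graph of $r$.

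\step{Step 1: Two spaces over $M\times A$}
Let $C'$ be the homotopy pullback of $C$ along $1\times s\colon M\times A\to M\times M$. The homotopy pullback of $\Delta$ along $1\times s$ is $(s,1)\colon A\to M\times A$, which is homotopic to $g\circ s$. By base change,
\[T(C')\simeq g_{!}\mathcal{K},\qquad\text{where }\mathcal{K}=s_{!}s^{*}\tau.\]
Let $W\to M\times A$ be the total space of the family $y\mapsto(C^{A}_{r(y)}\to A)$, indexed by $y\in M$. For any spectrum $\mathcal{N}$ over $M$, the restriction of $g_{!}\mathcal{N}$ to $\{y\}\times A$ is $r(y)_{!}\mathcal{N}_{y}$, naturally in $y$ and $\mathcal{N}$. In particular,
\[T(W)\simeq g_{!}r^{*}\tau^{A}.\]

\step{Step 2: Comparing stable Euler classes}
Consider the map
\[\Map_{M}(r^{*}\tau^{A},\mathcal{K})\longrightarrow\Map_{M\times A}(\Sph,g_{!}\mathcal{K}),\qquad\lambda\mapsto g_{!}\lambda\circ e(W).\]
It is the homotopy limit over $y\in M$ of the maps
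\[\Map(\tau^{A}_{r(y)},\mathcal{K}_{y})\longrightarrow\Map_{A}(\Sph,r(y)_{!}\mathcal{K}_{y}).\]
Each of these is an equivalence by Proposition~\ref{family}~(c) for $A$, so their homotopy limit is too. Therefore $e(C')$ factors through $e(W)$. The identity map of $W$ gives a null homotopy of $e(W)$ over $W$, so $e(C')$ is also null homotopic over $W$.

\step{Step 3: Lifting the homotopy fibre of $r$}
There is a homotopy fibration $\overline{A}\to W\to M$. So $W$ is simply-connected and has dimension at most $n+m-2\leq 2n-3$. By Step 2 and Theorem~\ref{lifting}, the map $W\to M\times A$ lifts to $C'$.

Let $j\colon E\to M$ be the homotopy fibre of $r$. As $r\circ j$ is null homotopic, the pullback of $W$ to $E\times A$ is $E\times\overline{A}$. The basepoint of $\overline{A}$ therefore gives a lift of $(j,o)\colon E\to M\times A$ to $W$, and hence to $C'$. The restriction of $C'$ to $M\times\{o\}$ is $\Mb$, so $j$ lifts through $i$.

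\step{Step 4: Inertness}
The map $s$ lifts through $i$ because $m<n$. Since $s$ is a section of $r$, the product of $\Omega j$ and $\Omega s$ is a homotopy equivalence $\Omega E\times\Omega A\to\Omega M$. Lemma~\ref{criteria}~(c) completes the proof.
\end{proof}

\begin{example}\textit{Polyhedral products}.
The moment-angle manifolds in~\cite{T2} are built from the pair $(D^{2},S^{1})$. Instead, let $V$ be any compact manifold such that $V$ and $\partial V$ are nonempty and simply-connected. Let $K$ be a piecewise linear sphere on $\ell$ vertices, other than the boundary of a simplex. Let $M\subseteq V^{\ell}$ be the union, over the faces $\sigma$ of $K$, of the products with $V$ in the coordinates in $\sigma$ and $\partial V$ in the others. Locally $M$ is the product of a Euclidean space and the open cone on a link in $K$, so it is a closed manifold. It is simply-connected by van Kampen's theorem. Projection onto the coordinates of a minimal missing face, with $k<\ell$ vertices, retracts $M$ onto the closed manifold $\partial(V^{k})$ of smaller dimension. Hence the top cell of $M$ is inert.
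\end{example}

\section{Inert attaching maps III: retracts after looping}\label{sec:loop}

The argument in~\cite{T2} rests on a co-action by a cell of dimension $n-m$. It is available there because the connectivity of $M$ makes this a top cell of $\Mb$. Duality supplies a replacement with no connectivity assumption. Let $N=G_{+}\wedge S^{n-m}$, the homotopy fibre of the pinch map $M\vee S^{n-m}\to M$.

\begin{lemma}\label{coaction}
Let $\alpha\colon S^{m}\to M$ be any map with $2\leq m\leq\frac{n+1}{2}$, and let $a\in H_{m-1}(G)$ be the Hurewicz image of its adjoint. There is a map $\Mb\to M\vee S^{n-m}$ over $M$ whose map of homotopy fibres $\psi\colon F\to N$ induces, up to sign, right multiplication by $a$:
\[\widetilde{H}_{*}(F)\cong H_{*-n+1}(G)\longrightarrow H_{*-n+m}(G)\cong\widetilde{H}_{*}(N).\]
\end{lemma}

\begin{proof}
Right multiplication by the adjoint of $\alpha$ defines a map $\hat{a}\colon o_{!}S^{n}\to o_{!}S^{n-m+1}$ of spectra over $M$. By Lemma~\ref{duality}, $\hat{a}\circ e\simeq o_{!}\lambda\circ e$ for a stable map $\lambda\colon S^{n}\to S^{n-m+1}$. So $\hat{a}-o_{!}\lambda$ factors through the cofibre $\Sigma i_{!}\Sph$ of $e$. Desuspending gives a map $i_{!}\Sph\to o_{!}S^{n-m}$, which on the fibre at $o$ is a map $\Sigma^{\infty}_{+}F\to\Sigma^{\infty}N$. As $m\geq 2$, $\lambda$ is zero in homology, so this map has the stated effect on $\widetilde{H}_{*}(F)$.

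By adjunction we have a section over $\Mb$ of the fibration with fibre $\Omega^{\infty}\Sigma^{\infty}N$. The map $N\to\Omega^{\infty}\Sigma^{\infty}N$ is $(2n-2m-1)$-connected, and $2n-2m-1\geq n-2$. So the section lifts to the fibration with fibre $N$. Such a section is a map $\Mb\to M\vee S^{n-m}$ over $M$.
\end{proof}

\begin{theorem}[Theorem~\ref{introloop} in the Introduction]\label{loop}
Let $\alpha\colon S^{m}\to M$ be a map with $2\leq m\leq\frac{n+1}{2}$. If $\Omega\alpha$ has a left homotopy inverse then $f$ is inert.
\end{theorem}

\begin{proof}
Let $Y\to G$ be the homotopy fibre of the left inverse. Its product with $\Omega\alpha$ is a homotopy equivalence $Y\times\Omega S^{m}\to G$. Since $H_{*}(\Omega S^{m})$ is the tensor algebra on one generator, right multiplication by $a$ maps $H_{*}(G)$ isomorphically onto $H_{*}(Y)\otimes\widetilde{H}_{*}(\Omega S^{m})$. By Lemma~\ref{coaction}, the composite
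\[F\xrightarrow{\ \psi\ }N\simeq(Y\times\Omega S^{m})_{+}\wedge S^{n-m}\longrightarrow Y_{+}\wedge\Omega S^{m}\wedge S^{n-m}\]
is a homology isomorphism of simply-connected spaces. So $\psi$ has a left homotopy inverse. On the other hand, $\psi\circ\partial$ is the connecting map for $M\vee S^{n-m}\to M$, which is null homotopic because the pinch map has a section. Hence $\partial$ is null homotopic and Lemma~\ref{criteria}~(a) applies.
\end{proof}

\section{A localized version with an optimal bound}\label{sec:sharp}

Theorem~\ref{loop} lets us replace a retraction defined on $M$ by one defined only on $\Mb$, and this is the source of the bound in Theorem~\ref{introsharp}. We need a variant of a calculation of Beben and Theriault~\cite{BT1}.

\begin{lemma}\label{threecell}
Let $D=S^{m}\cup e^{l}\cup e^{m+l}$ be a Poincar\'{e} Duality complex, where $2\leq m\leq l$ and the $l$-cell is attached by a map of finite order. If $m=l$, assume that the class dual to the first cell has square zero. Then, with coefficients in a field that is a $\Lambda$-algebra, $H_{*}(\Omega\overline{D})$ is the tensor algebra $T(u,v)$ with $|u|=m-1$ and $|v|=l-1$. The images of the monomials $v^{j}u^{k}$, for $j,k\geq 0$, form a basis of $H_{*}(\Omega D)$.
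\end{lemma}

\begin{proof}
The Adams--Hilton model~\cite{AH} of $D$ is $T(u,v,w)$ with $du=dv=0$, and the quadratic part of $dw$ is dual to the cup product. By degree, $dw$ is a linear combination of $uv$, $vu$ and at most one other word. That word is $v^{2}$ if $m=l$, and is some $u^{k}$ with $k>2$ if $m<l$. The coefficient of $uv$ is nonzero by duality. Order the words of each degree by making shorter words larger, and then lexicographically with $u>v$. The leading word of $dw$ is $uv$, which does not overlap itself. By~\cite{A}, for a relation with this property the homology of $T(u,v,w)$ is $T(u,v)/(dw)$, and the words not containing the leading word form a basis.
\end{proof}

\begin{proposition}\label{skeleton}
Let $M$ be $(m-1)$-connected, where $2\leq m<n$. Suppose that $\bar{r}\colon\Mb\to S^{m}$ has a right homotopy inverse and that the corresponding class $x\in H^{m}(M)$ satisfies $x^{2}=0$. Then $f$ is inert.
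\end{proposition}

\begin{proof}
Let $\alpha\colon S^{m}\to\Mb$ be the right inverse. By duality $2m\leq n$, and there is a class $y\in H^{n-m}(M)$ such that $xy$ generates $H^{n}(M)$. If $n=2m$, subtract a multiple of $x$ from $y$ so that $\alpha^{*}y=0$. As in~\cite[Section 5]{T2}, give $\Mb$ a cell structure of dimension $n-m$, pinch its top cells, and use $\bar{r}$ and a cellular cocycle for $y$ to obtain a map
\[\gamma\colon\Mb\longrightarrow\Mb\vee\textstyle\bigvee S^{n-m}\longrightarrow S^{m}\vee S^{n-m}.\]
It pulls the two generators back to $x$ and $y$, and $\gamma\circ\alpha$ is the inclusion of $S^{m}$.

Let $D$ be the homotopy cofibre of $\gamma\circ f$. The induced map $M\to D$ is an isomorphism on $H^{n}$, so $D$ satisfies the hypotheses of Lemma~\ref{threecell}. That lemma shows that the product $\Omega S^{n-m}\times\Omega S^{m}\to\Omega D$ of the looped inclusions is a homology isomorphism, and hence a homotopy equivalence. Since $S^{m}\to D$ factors through $i\circ\alpha$, the map $\Omega(i\circ\alpha)$ has a left homotopy inverse. Now apply Theorem~\ref{loop}.
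\end{proof}

We will repeatedly use Serre's theorem that $\pi_{j}(S^{q})$ has no $p$-torsion for $j<q+2p-3$.

\begin{proof}[Proof of Theorem~\ref{introsharp}]
Invert the primes $p\leq\frac{n-2m+2}{2}$. We first realize $x$ by a map $\Mb\to S^{m}$. Recall that $\Mb$ has dimension at most $n-m$.

If $n\leq 2m+1$, this is possible because $S^{m}\to K(\Lambda,m)$ is $(m+1)$-connected. In this case $H^{2m}(M)$ is torsion-free, so $x^{2}=0$ for odd $m$ as well.

If $n\geq 2m+2$ then $2$ is inverted, so again $x^{2}=0$, and each remaining prime satisfies $m+2p-3\geq n-m$. For $m$ odd, $S^{m}\to K(\Lambda,m)$ is therefore $(n-m)$-connected. For $m$ even, the same is true of the map from $S^{m}$ to the homotopy fibre of the cup square $K(\Lambda,m)\to K(\Lambda,2m)$, since the Whitehead square has Hopf invariant $\pm 2$. The class $x$ lifts to that fibre. Either way, $x$ is realized by a map $\Mb\to S^{m}$.

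By the Hurewicz theorem this map has a right homotopy inverse, so Proposition~\ref{skeleton} proves the first assertion.

For the second, let $m\geq 3$ and $p$ be odd, and put $l=m+2p-2$. Let $M$ be the $S^{m}$-bundle over $S^{l}$ with clutching function
\[S^{l-1}\xrightarrow{\ \alpha_{1}\ }S^{m}\longrightarrow SO(m+1),\]
where $\alpha_{1}$ has order $p$ and the second map is the clutching function of the tangent bundle of $S^{m+1}$. Then $n=2m+2p-2$. At $p$ the $l$-cell of $M$ is attached by $\pm 2\alpha_{1}$, which is detected by the Steenrod operation $\mathcal{P}^{1}$.

By Lemma~\ref{threecell}, $H_{*}(\Omega M;\Z)$ is torsion-free. It is commutative because $M$ is rationally a product of odd spheres. So in mod-$p$ homology $\Omega i$ induces the abelianization $T(u,v)\to\Fp[u,v]$. The dual operation $\mathcal{P}^{1}_{*}$ is a derivation with $\mathcal{P}^{1}_{*}u=0$. It commutes with the homology suspension, so after rescaling $u$ we have $\mathcal{P}^{1}_{*}v=u$. In particular it preserves word length.

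In $\Fp[u,v]$ we have $\mathcal{P}^{1}_{*}(v^{p})=0$. A $p$-local right homotopy inverse for $\Omega i$ would therefore give a lift $\xi\in T(u,v)$ of $v^{p}$ with $\mathcal{P}^{1}_{*}\xi=0$. The only word of length $p$ in this degree is $v^{p}$, so that is the length $p$ component of $\xi$. But in $T(u,v)$,
\[\mathcal{P}^{1}_{*}(v^{p})=\sum_{j=0}^{p-1}v^{j}uv^{p-1-j}\neq 0,\]
a contradiction.
\end{proof}

\section{Inertness at almost all primes}\label{sec:local}

Following~\cite[Section 9]{T2} and~\cite{BCHST}, we kill even dimensional homotopy classes by a tower of spherical fibrations. The dimension of the resulting complex grows with the number of classes killed, so obstruction theory on it gives a bound depending on the Betti numbers. The new ingredient is Step 4 below, which moves the obstruction problem to a space of small dimension.

Throughout, $M$, $m$ and $d$ are as in Theorem~\ref{introlocal}. Note that $2m\leq n$, because $M$ is not a rational sphere.

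\begin{lemma}\label{dexists}
The integer $d$ exists and $d\leq n$.
\end{lemma}

\begin{proof}
Otherwise the rational $n$-th Postnikov section of $M$ is a product of even dimensional Eilenberg--Mac Lane spaces. Then $H^{*}(M;\Q)$ is the quotient of a polynomial algebra $\Q[x_{1},\ldots,x_{r}]$, on generators of degree at most $n$, by all elements of degree greater than $n$. By hypothesis $r\geq 2$; say $|x_{1}|\leq|x_{2}|$. By duality there is exactly one monomial $\omega$ of degree $n$, and every monomial of degree at most $n$ divides it. So $x_{1}\omega/x_{2}$ is a monomial of degree at most $n$. It does not divide $\omega$, a contradiction.
\end{proof}

From now on $\Lambda$ is obtained by inverting the primes listed in Theorem~\ref{introlocal}. Every remaining prime satisfies
\begin{equation}\label{range}
2p-3\geq n-m.
\end{equation}
The next lemma is a universal form of~\cite[Section 2]{BCHST}. Its proof uses Spivak's method for recognizing spherical fibrations~\cite{Sp}.

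\begin{lemma}\label{euler}
Let $q\geq 2$ be even and let $X$ have dimension at most $q+n-m$. Then every class in $H^{q}(X)$ is the Euler class of an oriented fibration with fibre $S^{q-1}$.
\end{lemma}

\begin{proof}
For $q=2$, pull back the path fibration over $K(\Lambda,2)$. Let $q\geq 4$ and put $k=1+\lfloor\frac{n-m}{q}\rfloor$. Let $J_{k}\subset\Omega S^{q+1}$ be the $k$-th stage of the James construction on $S^{q}$. Since $n-m\geq 2$ we have $k+1\leq\frac{n-m+2}{2}$. So $(k+1)!$ is invertible and $H^{*}(J_{k+1})=\Lambda[x]/(x^{k+2})$.

Let $\Phi$ be the homotopy fibre of the attaching map $S^{q(k+1)-1}\to J_{k}$ for the top cell of $J_{k+1}$. It is $(q-2)$-connected with $\pi_{q-1}(\Phi)\cong\Lambda$. The relative Serre spectral sequence
\[E_{2}^{s,t}=H^{s}(J_{k})\otimes\widetilde{H}^{t-1}(\Phi)\Longrightarrow\widetilde{H}^{s+t}(J_{k+1})\]
is one of $H^{*}(J_{k})$-modules, and its abutment is free on $x$. So the edge homomorphism from the lowest row $t=q$ to the abutment is an isomorphism. In particular no differential hits that row. If there were a next nonzero row, its term with $s=0$ would survive, contradicting surjectivity of the edge homomorphism. Thus $\Phi\simeq S^{q-1}$, and we have a spherical fibration over $J_{k}$ with Euler class $x$.

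The maps $J_{k}\to\Omega S^{q+1}\to K(\Lambda,q)$ are both $(q+n-m)$-connected, the first by the choice of $k$ and the second by~(\ref{range}). So every map $X\to K(\Lambda,q)$ lifts to $J_{k}$, and the fibration can be pulled back.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introlocal}]
There are five steps.

\step{Step 1: The even classes}
The groups $\pi_{j}(M)$ for $j<d$ are free $\Lambda$-modules and vanish for odd $j$. Choose a homogeneous basis $\beta_{1},\ldots,\beta_{r}$ for their sum, with degrees $m\leq m_{1}\leq\cdots\leq m_{r}<d$. Possibly $r=0$. Let $K=\prod_{j}K(\Lambda,m_{j})$.

For $q$ even, the $p$-local cohomology of $K(\Z,q)$ is polynomial on the fundamental class in degrees at most $q+2p-2$. By~(\ref{range}), the cohomology of $K$, and of each subproduct, is therefore polynomial on the fundamental classes in degrees at most $n+1$. The $k$-invariants of the $(d-1)$-st Postnikov section of $M$ have odd degrees at most $d\leq n$, so they vanish inductively. We obtain a map $(x_{1},\ldots,x_{r})\colon M\to K$ that is an isomorphism on homotopy groups below degree $d$, with the $x_{j}$ dual to the $\beta_{j}$.

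By Lemma~\ref{euler} there are fibrations $S^{m_{j}-1}\to E_{j}\to M$ with Euler classes $x_{j}$. Put $N_{0}=M$, $N_{j}=E_{1}\times_{M}\cdots\times_{M}E_{j}$ and $N=N_{r}$. There are fibrations $S^{m_{j}-1}\to N_{j}\to N_{j-1}$.

\step{Step 2: Reduction to $N$}
Assume inductively that the homotopy groups of $N_{j-1}$ below degree $d$ map isomorphically onto the span of $\beta_{j},\ldots,\beta_{r}$. Since $x_{j}$ takes the value $1$ on $\beta_{j}$, the connecting map $\Omega N_{j-1}\to S^{m_{j}-1}$ has degree $\pm 1$ on the adjoint of $\beta_{j}$. Multiplying this adjoint by the looped projection gives a homotopy equivalence
\begin{equation}\label{towersplit}
S^{m_{j}-1}\times\Omega N_{j}\xrightarrow{\ \simeq\ }\Omega N_{j-1}.
\end{equation}
For $k<d$ the group $\pi_{k}(N_{j-1})$ is torsion-free, so its summand $\pi_{k-1}(S^{m_{j}-1})$ vanishes unless $k=m_{j}$. In that degree $\pi_{k}(N_{j})$ is the kernel of $x_{j}$. This continues the induction, and shows that $N_{j}$ is $(m_{j}-1)$-connected.

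By the Gysin sequence, $N_{j}$ is a Poincar\'{e} Duality complex of dimension $n_{j}=n_{j-1}+m_{j}-1$, where $n_{0}=n$; compare~\cite{Go}. So $\overline{N}_{j}$ has dimension at most $n_{j}-m_{j}=n_{j-1}-1$, and hence $\overline{N}_{j}\to N_{j-1}$ lifts to $\overline{N}_{j-1}$. So does $\beta_{j}$, since $m_{j}<d\leq n_{j-1}$. By~(\ref{towersplit}) and Lemma~\ref{criteria}~(c), if the top cell of $N_{j}$ is inert then so is that of $N_{j-1}$. It remains to show that the top cell of $N$ is inert.

\step{Step 3: A cocycle on $N$}
Choose a surjection $y\colon\pi_{d}(M)\to\Lambda$. By~(\ref{towersplit}), $\pi_{d}(N)$ is a summand of $\pi_{d}(M)$ with finite complement, so $y$ is still surjective on $\pi_{d}(N)$. Let $PK$ be the path space of $K$ and let $\widetilde{M}=M\times_{K}PK$. This is the $(d-1)$-connected cover of $M$, so $y$ may be regarded as a class in $H^{d}(\widetilde{M})$.

Consider the Serre exact sequence
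\[H^{d}(M)\longrightarrow H^{d}(\widetilde{M})\longrightarrow H^{d+1}(K)\longrightarrow H^{d+1}(M).\]
By Step 1, $y$ transgresses to a polynomial in the fundamental classes. Each of its monomials has at least two factors, so each factor has degree at most $d+1-m$. Use singular cochains, writing $x_{j}$ for a fundamental cocycle and suppressing pullbacks from the notation. The transgression of $y$ is represented by $\sum_{j=1}^{l}x_{j}P_{j}$, where the $P_{j}$ are cocycles on $K$ and
\begin{equation}\label{smallfactors}
m_{j}\leq d+1-m\qquad\text{for }j\leq l.
\end{equation}

Choose cochains $t_{j}$ on the path space of $K(\Lambda,m_{j})$ with $\delta t_{j}=x_{j}$. By exactness there is a cochain $c$ on $M$ with $\delta c=-\sum x_{j}P_{j}$. The relative cocycle $(\sum x_{j}P_{j},\sum t_{j}P_{j})$ on $(K,PK)$ pulls back on $(M,\widetilde{M})$ to one cohomologous to $(0,c+\sum t_{j}P_{j})$. Thus the cocycle
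\begin{equation}\label{cocycle}
c+\sum_{j=1}^{l}t_{j}P_{j}
\end{equation}
has the same transgression as $\pm y$. After adding a cocycle on $M$ to $c$, it represents $\pm y$. As $x_{j}$ vanishes in $H^{*}(E_{j})$, the map $E_{j}\to K(\Lambda,m_{j})$ lifts to the path space. These lifts let us regard $t_{j}$ as a cochain on $E_{j}$, and together they give a map $N\to\widetilde{M}$ over $M$. So~(\ref{cocycle}) represents a class $y'\in H^{d}(N)$ whose evaluation $\pi_{d}(N)\to\Lambda$ is surjective.

\step{Step 4: Realizing $y'$ by a map to $S^{d}$}
Let $B$ be the homotopy colimit of the zigzag
\[*\leftarrow M\xrightarrow{=}M\leftarrow E_{1}\rightarrow M\leftarrow E_{2}\rightarrow\cdots\leftarrow E_{l}\rightarrow M\xleftarrow{=}M\rightarrow *.\]
The cylinder on $E_{j}$ has dimension $n+m_{j}$ and the two cones have dimension $n+1$. By~(\ref{smallfactors}), $B$ has dimension at most $(d+1)+n-m$.

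A class in $H^{d+1}(B)$ is given by a $(d+1)$-cocycle on each target in the zigzag, together with a $d$-cochain on each source whose coboundary is the cocycle on its right minus the cocycle on its left. On the $l+1$ targets equal to $M$ take the partial sums $\sum_{j\leq k}x_{j}P_{j}$, for $0\leq k\leq l$, and on the two points take $0$. On the sources take, in order,
\[0,\quad t_{1}P_{1},\quad\ldots,\quad t_{l}P_{l},\quad c.\]
This defines a class $u\in H^{d+1}(B)$. By Lemma~\ref{euler}, $u$ is the Euler class of a fibration over $B$ with fibre $S^{d}$.

Now replace every space in the zigzag other than the two points by $N$, with identity maps between the copies. The homotopy colimit becomes the unreduced suspension $SN$, and the projections of $N$ to $M$ and the $E_{j}$ give a map $SN\to B$. The pullback of $u$ is, up to sign, the suspension of the sum of the cochains on the sources, which is~(\ref{cocycle}). So there is an $S^{d}$-fibration over $SN$ whose Euler class is the suspension of $\pm y'$. Evaluating its clutching function at a point of $S^{d}$ gives a map $h\colon N\to S^{d}$ that pulls a generator back to $y'$.

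\step{Step 5: Conclusion}
By Step 3, $h$ is surjective on $\pi_{d}$, so it has a right homotopy inverse. If $r>0$ then $d\leq n<\dim N$. If $r=0$ then $N=M$ is $(d-1)$-connected and is not a rational sphere, so again $d<\dim N$. By Theorem~\ref{retract} the top cell of $N$ is inert, and by Step 2 so is the top cell of $M$.
\end{proof}

\section{An application}\label{sec:app}

Moore's conjecture predicts that a rationally hyperbolic finite complex has no homotopy exponent at any prime. In~\cite{BCHST} this is verified for $\Mb$ at large primes, under the homological conditions mentioned in the Introduction. With Theorem~\ref{introlocal} the same reasoning applies without those conditions.

\begin{proposition}
Let $M$ be as in Theorem~\ref{introlocal} and invert the primes listed there. Then $\Omega(S^{n-1}\vee S^{n+d-2})$ is a homotopy retract of $\Omega\Mb$. Consequently $\Mb$ has no homotopy exponent at any of the remaining primes.
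\end{proposition}

\begin{proof}
By~\cite{BT2}, inertness of $f$ gives a homotopy equivalence
\[\Omega\Mb\simeq\Omega M\times\Omega(S^{n-1}\vee\Sigma^{n-1}\Omega M).\]
By~(\ref{towersplit}) and Step 5 above, $\Omega S^{d}$ is a retract of $\Omega M$. The James splitting then shows that $S^{n+d-2}$ is a retract of $\Sigma^{n-1}\Omega M$. Finally, a wedge of two simply-connected spheres has no homotopy exponent at any prime~\cite{NS}.
\end{proof}

\end{document}
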